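\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{mechanism}{Mechanism}

\newcommand{\avgopt}{\mathit{AvgOpt}}
\newcommand{\irpath}{\pi_{\mathit{IR}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{The Threshold for Incentive-Compatible Kidney Exchange Chains\\ in a Slightly Semi-Random Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A kidney exchange wants to build a long chain of transplants from an altruistic donor, while hospitals may hide patients or divert the chain to their own patients. Blum and G\"olz studied this problem on worst-case graphs to which edges between hospitals are added with a small probability $p$. Their mechanism is approximately incentive compatible and competes with the longest chain that spends on average at least $s$ steps per visit in each hospital. It requires $ps^2=\omega(\log^5 n)$, where $n$ is the size of the graph.

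We determine how much randomness is needed. With $m$ hospitals and $s\to\infty$, one can compete with all such chains of length at least $L\ge 2s$ as soon as $psL=\omega(\log\min\{m,L/s\})$. In particular, $ps^2\to\infty$ always suffices, and for long chains the requirement on $s$ drops by a polynomial factor. The guarantee holds even if the adversary chooses edges between hospitals after seeing the random ones, a case that Blum and G\"olz left open. Against this adversary, our condition is necessary throughout the sparse range $p=o(1/L)$. It is also necessary in the original model when $p\le L^{-c}$ for a constant $c>1$.
\end{abstract}

\section{Introduction}

A patient whose willing kidney donor is incompatible can still receive a transplant through a \emph{chain}. An altruist donates to the patient of one pair, that pair's donor donates to the next patient, and so on. A chain is therefore a path in a directed compatibility graph, and a long chain usually runs through several hospitals. Each hospital cares about its own patients. It may withhold pairs from the exchange, or interrupt the announced chain and continue it in house. A mechanism under which these actions do not pay is \emph{matching-time incentive compatible}.

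Blum and G\"olz~\cite{BG} introduced this notion and showed that it conflicts with efficiency on worst-case graphs. They then added each possible edge between different hospitals with probability $p$. If $p=o(1/n)$, the longest chain remains out of reach. Their benchmark is instead $\avgopt^s$, the longest chain whose visits to each hospital have average length at least $s$. Their main theorem~\cite[Theorem~8]{BG} assumes $ps^2=\omega(\log^5 n)$. It gives a mechanism that, with high probability, has welfare at least $(1-o(1))|\avgopt^s|$ and limits the gain from manipulation to a factor $1+o(1)$.

This leaves two questions. First, how small can $s$ be? A smaller $s$ gives a stronger benchmark. Second, does the result survive if an \emph{adaptive} adversary adds edges between hospitals after seeing the random edges? Blum and G\"olz single out this variant, which they call ``IRAB'', and leave it open for $\avgopt^s$. We answer both questions.

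\subsection{Our Techniques and Results}

The answer depends on the length $L$ of the chains with which we compete, and on the number $m$ of hospitals. Write
\[
\Lambda(x)=1+\ln\min\{m,x\}\qquad(x\ge1).
\]
Call a sequence of parameters \emph{attainable} if, with high probability, some mechanism limits gains to a factor $1+o(1)$ and has welfare at least $(1-o(1))|\avgopt^s|$ whenever $|\avgopt^s|\ge L$. Section~\ref{sec:model} gives the formal definition.

\begin{theorem}\label{thm:threshold}
Consider a sequence of parameters $(m,p,s,L)$ with $m\ge2$ and $L\ge2s$, and the condition
\begin{equation}\label{eq:threshold}
\frac{p\,s\,L}{\Lambda(L/s)}\to\infty .
\end{equation}
\begin{enumerate}
\item[(a)] If \eqref{eq:threshold} holds and $s\to\infty$, the sequence is attainable, even against an adaptive adversary.
\item[(b)] If $pL\to0$, the sequence is attainable against an adaptive adversary if and only if \eqref{eq:threshold} holds.
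\item[(c)] If $pL\to0$, the same equivalence holds in the original model in each of three cases: $m$ is bounded; $m\ge L/s$; or $p\le L^{-c}$ for a constant $c>1$.
\end{enumerate}
\end{theorem}

With no assumption on the length of the benchmark or the number of hospitals, the hypothesis of Blum and G\"olz weakens to $ps^2\to\infty$ (Corollary~\ref{cor:bg}), which is best possible. The gain is larger for long chains. Take their motivating range $p=n^{-c}$ with $1<c<2$, and let $L=\Theta(n)$. They need $s=\omega(n^{c/2}\log^{5/2}n)$, whereas the threshold is $s=\omega(n^{c-1}\log m)$. For $c=1.1$, the exponent falls from $0.55$ to $0.1$.

Our main result, Theorem~\ref{thm:main}, is stronger than part~(a). A single run of the mechanism competes with all values of $s$ above the threshold, and it does so for each hospital separately.

We keep three ideas from~\cite{BG}: stitching internal paths with random edges, giving each hospital a budget of paths that is monotone in its report, and bounding the gain from a diversion by counting segments. Three further steps lead to the threshold.

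\begin{description}
\item[Choosing the budgets.] The mechanism computes a typical path length from the reports. The rule is such that hiding nodes can only shrink budgets.
\item[Stitching into a cycle.] Near the threshold, a given pair of paths may be very unlikely to have a stitch, so we cannot fix the order in advance. We instead find a cycle in a sparse random digraph on the paths that misses each path with exponentially small probability.
\item[Reaching the cycle.] An adaptive adversary can lead a search from the altruist away from the random edges. An exchange argument shows that no benchmark path can avoid them entirely: each contains a node from which the cycle can be reached with one hop.
\end{description}

Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:mech} presents and analyzes the mechanism. Section~\ref{sec:alt} treats variants of the model, and Section~\ref{sec:disc} lists what remains open.

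\subsection{Related Work}

To our knowledge, the theorem of Blum and G\"olz is the strongest earlier result for this problem. They note that a single stitch already appears in work of Dickerson and Sandholm~\cite{DS}. Other work on hospital incentives concerns different exchanges or solution concepts. It includes strategyproof pairwise exchange~\cite{AFKP}, individual rationality under random ownership~\cite{BCH}, rejection-proof mechanisms~\cite{BSS}, and the core~\cite{CN}. Blum and Mansour~\cite{BM} study waiting times for long chains in a dynamic random model.

Our probabilistic tools come from the study of long cycles in sparse random graphs. Frieze~\cite{Frieze} showed that the fraction of vertices missed by a longest cycle is exponentially small in the average degree, and transferred this to digraphs by McDiarmid's coupling~\cite{McD}. Krivelevich, Lubetzky, and Sudakov~\cite{KLS} found the tight estimate for digraphs. Their proof also joins paths into a cycle through an auxiliary digraph on prefixes and suffixes. We need a cruder estimate, but for multipartite digraphs and uniformly in the degree. The appendix derives it by the standard method of P\'osa~\cite{Posa,Kri}.

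\section{Model}\label{sec:model}

We use the model of~\cite{BG}. An \emph{instance} consists of a directed base graph on $n$ nodes, a partition of the nodes among at most $m$ hospitals, an altruist node $\alpha$ owned by a hospital $a$, and a probability $p$. An edge is \emph{internal} if its endpoints have the same owner, and a \emph{cross edge} otherwise. The random set $E_p$ contains each possible cross edge independently with probability $p$. In the original, \emph{oblivious} model, the compatibility graph $G$ is the base graph together with $E_p$. In the \emph{adaptive} model, an adversary sees $E_p$ and may then add any further cross edges.

Paths are simple, and $|P|$ is the number of nodes of $P$. The \emph{segments} of a path or cycle are its maximal internal subpaths. Let $u_i(P)$ be the number of nodes of hospital $i$ on $P$, which is its \emph{utility}, and let $h_i(P)$ be its number of segments. Consecutive segments have different owners. Hence a path that visits at least two hospitals satisfies
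\begin{equation}\label{eq:alternate}
h_i(P)\le 1+\sum_{j\ne i}h_j(P)\le 2\sum_{j\ne i}h_j(P).
\end{equation}
The benchmark $\avgopt^s$ is a longest path $P$ from $\alpha$ in $G$ with $u_i(P)\ge s\,h_i(P)$ for all $i$. It is empty if there is no such path. We write $\irpath$ for a longest internal path from $\alpha$.

Each hospital reports a subset of its nodes, and $\alpha$ is always reported. A (deterministic) mechanism sees the induced subgraph, the owners, and $\alpha$. It cannot tell which edges are random. It returns a path from $\alpha$, whose length is the \emph{welfare}. A hospital may then \emph{divert} this path: it keeps the path up to one of its own nodes and replaces the rest by an internal continuation, which may use hidden nodes. The mechanism is \emph{$\eps$-incentive compatible on $G$} if, when the others are truthful, no hospital can obtain more than $1+\eps$ times its truthful utility by hiding, diverting, or both. We always mean this matching-time notion. It includes approximate individual rationality, since $a$ can divert at $\alpha$.

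Consider a sequence of parameters $(m,p,s,L)$ with integers $m\ge2$, $s\ge1$, and $L\ge2s$. It is \emph{attainable} if there are mechanisms, which may depend on these parameters, and numbers $\eps\to0$ with the following property. On every instance (and against every adversary), with probability at least $1-\eps$,
\begin{itemize}
\item the mechanism is $\eps$-incentive compatible on $G$, and
\item if $|\avgopt^s|\ge L$, its truthful welfare is at least $(1-\eps)|\avgopt^s|$.
\end{itemize}

\section{Lower Bounds}\label{sec:lower}

We show first that $psL$ must grow, and then that it must outgrow the logarithm in~\eqref{eq:threshold}. Throughout this section $p\le1/2$, so that $1-p\ge e^{-2p}$.

\subsection{Two Hospitals}

The first instance is a resized version of the worst-case example in~\cite[Theorem~1]{BG}.

\begin{proposition}\label{prop:two}
If $psL$ is bounded, the sequence is not attainable, even in the oblivious model.
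\end{proposition}

\begin{proof}
Hospital~1 owns a path of $3s$ nodes starting at $\alpha$, and hospital~2 owns a path of $2L$ nodes. An edge leads from the $s$th node of the first path to the start of the second. Thus $|\avgopt^s|\ge s+2L\ge5s$. With probability at least $e^{-24psL}$ there is no random edge. In this event, a path that stays in hospital~1 has at most $3/5$ of the benchmark's length. Any other path gives hospital~1 utility $s$, which it can triple by diverting.
\end{proof}

For $L=2s$, the argument also works with any larger prescribed size $n$ such that $pn\to0$. Give the additional nodes to hospital~1, without base edges. The expected number of them with both an incoming and an outgoing random edge is at most $n(2pL)^2=16(pn)(ps^2)\to0$. If there are none, the additional nodes add at most one node to any path, and the conflict remains.

\subsection{Many Hospitals}

\begin{proposition}\label{prop:many}
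Let $k=\min\{m,\lceil L/s\rceil\}$. Suppose that $k\to\infty$, $pL\to0$, and $psL\le C\ln k$ for a constant $C\ge1$. Then the sequence is not attainable
\begin{enumerate}
\item[(i)] in the adaptive model,
\item[(ii)] in the oblivious model if $p\le L^{-c}$ for a constant $c>1$, or
\item[(iii)] in the oblivious model if $m\ge L/s$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $\beta=\min\{1,c-1\}/2$ in case~(ii), and $\beta=1/2$ otherwise. Let $\gamma=\beta/(16C)$ and $t=\lceil\gamma s\rceil\le s$. A hospital in our constructions has an internal path called its \emph{body}. It may also have a \emph{tail}, which is an internal path of $t$ further nodes whose first node receives an edge from every body node. A tail is \emph{stuck} if no random edge leaves it. Our graphs have at most $4L$ nodes for large $k$. Hence tails are stuck independently, each with probability at least
\begin{equation}\label{eq:stuck}
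e^{-8ptL}\ge e^{-8\gamma C\ln k-8pL}\ge k^{-\beta/2}/2 .
\end{equation}

\emph{Cases (i) and (ii).} Hospital $a$ owns $\alpha$ and a separate path of $L$ nodes. There are $R=\lfloor k^\beta\rfloor$ small hospitals. Each owns a body of $2s$ nodes, a tail, a \emph{gate} node, and a \emph{pendant} node with an edge from the gate. By \eqref{eq:stuck}, at least two tails are stuck with high probability.

In case~(i), let $I$ consist of the first two hospitals with stuck tails. In case~(ii), let $I$ consist of all small hospitals. Add cross edges that form a path through $\alpha$, the gates of $I$ in order, the bodies of $I$ in the same order, and the long path of $a$. This path shows that $|\avgopt^s|\ge L$. The probability that a random edge leaves $\alpha$, or a gate or pendant of $I$, is at most $4pL(2|I|+1)$. This tends to zero in both cases, using $R\le L^\beta$ in case~(ii). Assume that there is no such edge.

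Consider a path from $\alpha$ with more than $R+2$ nodes. It passes through all gates of $I$. If it enters a pendant of $I$ or a stuck tail, it ends there. So some $i\in I$ has neither its pendant nor its tail on the path. If the path avoids the body of $i$, then $i$ doubles its utility by diverting from its gate to its pendant. Otherwise $i$ diverts from its last node on the path into its tail. This adds $t\ge\gamma s$ to a utility of at most $3s$. Thus, for $\eps<\gamma/3$, incentive compatibility forces welfare at most $R+2=o(L)$.

\emph{Case (iii).} Here $k=\lceil L/s\rceil$. Take $k$ hospitals, each with a body of $s$ nodes and a tail. Join the bodies into one path starting at $\alpha$, so that $|\avgopt^s|\ge L$. Draw the random edges. Then keep each tail independently with probability $k^{-1/4}$ and delete the others. The resulting graph $G$ is drawn from a mixture of oblivious instances. Suppose that a mechanism is $\eps$-incentive compatible on $G$ with probability at least $1-\eps$, where $\eps\to0$.

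Call $i$ \emph{trapped} if its tail was stuck before the deletions and is kept. The number $X$ of trapped hospitals is binomial with parameters $k$ and $\theta\ge k^{-1/2}/2$. Let $G_i$ be $G$ without the tail of $i$. This graph is independent of whether $i$ is trapped. Let $b_i$ be the probability that the output on $G_i$ visits $i$, and let $W\le X$ count the trapped hospitals for which this happens. Then $\E W=\theta\sum_i b_i$.

Suppose that the mechanism is $\eps$-incentive compatible on $G$ and that $\eps<\gamma$. If the truthful path visits a trapped hospital, it must end in that hospital's tail, since otherwise the hospital would divert into the tail. So all but at most one of the trapped hospitals have utility zero. Their utility must stay zero when they hide their tails, and hence $W\le1$. By Cauchy--Schwarz,
\[
\theta\sum_i b_i=\E W\le 1+\sqrt{\eps\,\E X^2}=o(\theta k).
\]
Since $G=G_i$ unless the tail of $i$ is kept, the output on $G$ visits at most $\sum_i(b_i+k^{-1/4})=o(k)$ hospitals in expectation. Each owns at most $2s$ nodes. So the expected welfare is $o(L)$ on some instance of the mixture.
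\end{proof}

\subsection{Discussion of Lower Bounds}

The logarithm appears because all hospitals must be content at once, including the one that is least lucky with its random edges.

The factor $1+o(1)$ in the incentive guarantee is also unavoidable when $pL\to0$. Join a path of $s$ nodes in hospital~1, starting at $\alpha$, to a path of $L$ nodes in hospital~2. Give each of these bodies a tail of one node. With high probability both tails are stuck. Every path with more than $s+1$ nodes then visits both hospitals and misses a tail, whose owner gains one node by diverting.

\section{Matching-Time Incentive Compatibility at the Threshold}\label{sec:mech}

\subsection{The Mechanism}

The mechanism has three parameters: a large integer $r$ that controls the accuracy, a lower bound $p$ on the edge probability, and an upper bound $m$ on the number of hospitals. We allow $m=\infty$. Note that $1\le\Lambda(x)\le x$ and that $x/\Lambda(x)$ is nondecreasing for $x\ge1$.

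A path $P$ from $\alpha$ is \emph{admissible} if it visits at least two hospitals and, for some real $s\ge r^2$,
\begin{equation}\label{eq:admissible}
u_i(P)\ge s\,h_i(P)\ \text{ for all $i$}
\qquad\text{and}\qquad
p\,s\,|P|\ge r^5\Lambda(|P|/s).
\end{equation}

Let $f_i(k)$ be the largest total length of at most $k$ disjoint internal paths of hospital $i$ in the reported graph. This function is nondecreasing. Discarding the shortest paths shows that $f_i(k)/k$ is nonincreasing.

A \emph{scale} is a number $w\in\{1,2,4,\dots\}$. Let $\kappa_i(w)$ be the largest integer $k\ge r$ with $f_i(k)\ge rwk$, or zero if there is none. Define the \emph{budget} $k_i$, the \emph{quota} $q_i$, and the total quota $M$ by
\[
k_i(w)=\min\Big\{\kappa_i(w),\ \sum_{j\ne i}\kappa_j(w)\Big\},\qquad
q_i(w)=f_i(k_i(w)),\qquad M(w)=\sum_i q_i(w).
\]
For a fixed scale, these budgets are essentially those of~\cite{BG}. All these quantities are nonincreasing in $w$, and none increases when nodes are hidden. A scale is \emph{viable} if
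\begin{equation}\label{eq:viable}
M(w)>0\qquad\text{and}\qquad p\,w\,M(w)\ge r^2\Lambda(M(w)/w).
\end{equation}
Since $x/\Lambda(x)$ is nondecreasing, hiding nodes cannot make a scale viable.

\begin{mechanism}\label{mech}
On the reported graph, do the following.
\begin{enumerate}
\item If there is no admissible path, return a longest internal path from $\alpha$.
\item Let $w$ be the smallest viable scale.
\item If some path $\pi$ from $\alpha$ satisfies
\begin{equation}\label{eq:target}
u_i(\pi)\ge(1-5/r)\,q_i(w)\quad\text{and}\quad h_i(\pi)\le(1+3/r)\,k_i(w)\qquad\text{for all }i,
\end{equation}
return such a path. Otherwise return a longest internal path from $\alpha$.
\end{enumerate}
\end{mechanism}

Lemma~\ref{lem:benchmark} below, applied to the reported graph, shows that Step~2 is well defined.

\subsection{Main Result}

\begin{theorem}\label{thm:main}
There are absolute constants $r_0,c_0>0$ such that the following holds for every integer $r\ge r_0$ and every instance with at most $m$ hospitals and edge probability at least $p$. With probability at least $1-e^{-c_0r}$, for every choice of additional cross edges,
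\begin{enumerate}
\item[(a)] the truthful output $\pi$ of Mechanism~\ref{mech} satisfies $u_i(\pi)\ge(1-5/r)\,u_i(P)$ for every hospital $i$ and every path $P$ from $\alpha$ in $G$ that is admissible or internal, and
\item[(b)] Mechanism~\ref{mech} is $(9/r)$-incentive compatible on $G$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:bg}
Suppose that $ps^2\to\infty$. For any number of hospitals, and even in the adaptive model, there is a mechanism that with high probability is $\eps$-incentive compatible and has welfare at least $(1-\eps)|\avgopt^s|$, where $\eps=O((ps^2)^{-1/5})$.
\end{corollary}

\begin{proof}
Take $r=\lfloor(ps^2)^{1/5}\rfloor$, so that $s\ge r^2$. If $P=\avgopt^s$ visits at least two hospitals, it is admissible, because $ps|P|=ps^2\cdot|P|/s\ge r^5\Lambda(|P|/s)$. Otherwise it is internal or empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
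For (a), take the largest integer $r$ with $r^2\le s$ and $r^5\le psL/\Lambda(L/s)$. Then $r\to\infty$. By the monotonicity of $x/\Lambda(x)$, a benchmark of length at least $L$ is internal or admissible, so Theorem~\ref{thm:main} applies.

If $pL\to0$, then \eqref{eq:threshold} implies $s\to\infty$, which gives sufficiency in (b) and (c). If \eqref{eq:threshold} fails, then $psL\le C\ln k$ along a subsequence, where $k=\min\{m,\lceil L/s\rceil\}\ge2$ and $C\ge1$ is a constant. Pass to a further subsequence on which $k$ is bounded or tends to infinity, and apply Proposition~\ref{prop:two} or~\ref{prop:many}, respectively.
\end{proof}

The proof of Theorem~\ref{thm:main} has four steps. The quotas dominate all admissible paths (Lemma~\ref{lem:benchmark}). Meeting \eqref{eq:target} gives both guarantees (Lemma~\ref{lem:ic}). Some cycle nearly fills every quota (Lemma~\ref{lem:cycle}). Finally, every admissible path leads to this cycle (Lemma~\ref{lem:entry}).

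From now on, $r$ exceeds a large absolute constant, and all quantities refer to truthful reports unless they are primed. Let $G^+$ consist of the internal edges and \emph{all} possible cross edges. Statements about $G^+$ cover every choice of the adversary.

\subsection{Welfare and Incentives}

For each admissible path $P$ in $G^+$, fix an $s$ as in \eqref{eq:admissible}. The \emph{level} of $P$ is the scale $v$ with $r^2v\le s<2r^2v$.

\begin{lemma}\label{lem:benchmark}
Let $P$ be an admissible path of level $v$. Then $v$ is viable and $pv|P|\ge r^2$. Moreover, $k_i(w)\ge r\,h_i(P)/2$ and $q_i(w)\ge u_i(P)$ for every scale $w\le v$ and every hospital $i$.
\end{lemma}

\begin{proof}
Write $h_i=h_i(P)$. If $h_i\ge1$, then $f_i(rh_i)\ge f_i(h_i)\ge u_i(P)\ge rv\cdot rh_i$. Hence $\kappa_i(v)\ge rh_i$ for all $i$. By \eqref{eq:alternate}, $k_i(v)\ge rh_i/2\ge h_i$, and so $q_i(v)\ge u_i(P)$. These bounds extend to $w\le v$ by monotonicity.

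Next, $\Lambda(|P|/v)\le\Lambda(|P|/s)+\ln(2r^2)\le(r/2)\Lambda(|P|/s)$. Therefore
\[
pv|P|\ge\frac{ps|P|}{2r^2}\ge\frac{r^3}{2}\Lambda(|P|/s)\ge r^2\Lambda(|P|/v).
\]
Since $M(v)\ge|P|$ and $x/\Lambda(x)$ is nondecreasing, $v$ is viable.
\end{proof}

\begin{lemma}\label{lem:ic}
Suppose that $G$ has no admissible path, or that under truthful reports Step~3 finds a path satisfying \eqref{eq:target}. Then conclusions (a) and (b) of Theorem~\ref{thm:main} hold.
\end{lemma}

\begin{proof}
If $G$ has no admissible path, then neither has any subgraph. Every outcome, diverted or not, is then an internal path from $\alpha$, and the truthful outcome is a longest one. Both conclusions follow.

Otherwise let $w$ be the scale chosen under truthful reports, and drop it from the notation. By Lemma~\ref{lem:benchmark}, $q_i\ge u_i(P)$ for every admissible $P$. The same lemma gives $k_a\ge1$, so $q_a\ge|\irpath|$. Together with \eqref{eq:target}, this proves (a).

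Now consider a manipulation by hospital $i$. If the mechanism returns an internal path, then even after a diversion $a$ gets at most $q_a$ and the others get nothing. Otherwise the mechanism uses a scale $w'$, which is also viable under truthful reports. So $w'\ge w$, and the manipulated budget satisfies $k_i'(w')\le k_i(w')\le k_i$. The returned path therefore has at most $(1+3/r)k_i$ segments in hospital $i$. A diversion creates no new segment, so the utility of $i$ is at most
\[
f_i\big(\lfloor(1+3/r)k_i\rfloor\big)\le(1+3/r)\,q_i\le\frac{1+3/r}{1-5/r}\,u_i(\pi)\le(1+9/r)\,u_i(\pi).\qedhere
\]
\end{proof}

\subsection{Stitching a Cycle}

If no scale is viable, there is no admissible path and Theorem~\ref{thm:main} follows. So fix the smallest viable scale $w$ and drop it from the notation. It depends only on the internal edges.

Call $i$ \emph{active} if $k_i>0$, in which case $k_i\ge r$. Since $M>0$, at least two hospitals are active. Let $J$ maximize $\kappa_J$, and put $K=\sum_{i\ne J}\kappa_i$. Then $k_J=\min\{\kappa_J,K\}$, and $k_i=\kappa_i\le k_J$ for $i\ne J$. We have
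\begin{equation}\label{eq:quota}
q_i\ge rwk_i\ \text{ for all $i$},\qquad q_i\le2rwk_i\ \text{ whenever $k_i=\kappa_i$}.
\end{equation}
The first bound holds because $f_i(k)/k$ is nonincreasing. For the second, an active $i$ has $f_i(\kappa_i)\le f_i(\kappa_i+1)<rw(\kappa_i+1)$. In particular $q_i\le2q_J$ for $i\ne J$, and hence
\begin{equation}\label{eq:outside}
M-q_i\ge M/3\qquad(i\ne J).
\end{equation}

Couple the random edges so that they contain two independent sets $E_1$ and $E_2$, each distributed as $E_{p/2}$. We use $E_1$ to build a cycle and $E_2$ to reach it. The following lemma is proved in the appendix. Its auxiliary randomness is used only in the analysis.

\begin{lemma}\label{lem:colors}
Let $N$ vertices be colored so that no color is used more than $N/2$ times. Let each arc between vertices of different colors be present independently with probability at least $\rho$, where $\rho N$ exceeds a large absolute constant. Then, using auxiliary randomness, one can choose a directed cycle of such arcs (possibly empty) that misses any given vertex with probability at most $5e^{-\rho N/3600}$.
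\end{lemma}

\begin{lemma}\label{lem:cycle}
With probability at least $1-5re^{-r/43200}$, the internal edges and $E_1$ contain a cycle $Z$ with $u_i(Z)\ge(1-5/r)q_i$ and $h_i(Z)\le k_i$ for all $i$.
\end{lemma}

\begin{proof}
For active $i$, let $w_i=\lfloor q_i/(rk_i)\rfloor$. By \eqref{eq:quota}, $w_i\ge w$. Take at most $k_i$ disjoint internal paths of total length $q_i$. Shorten each until its length is a multiple of $2w_i$, dropping those that become empty. This loses at most $2w_ik_i\le2q_i/r$ nodes. What remains consists of at least $(r-2)k_i/2\ge k_i$ blocks of $2w_i$ nodes. By cutting between blocks, we obtain exactly $k_i$ \emph{pieces}, each of length at least $2w_i$.

Form a digraph on the $N=\sum_ik_i$ pieces. Draw an arc from a piece of $i$ to a piece of $j\ne i$ if $E_1$ has an edge from the last $w_i$ nodes of the former to the first $w_j$ nodes of the latter. These arcs are independent, and each has probability at least $1-e^{-pw_iw_j/2}$. We color the pieces in one of two ways.
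\begin{itemize}
\item If $\kappa_J\le K$, color each piece by its owner. Here $k_i=\kappa_i$ for all $i$, so $M\le2rwN$ by \eqref{eq:quota}. Thus $w_iw_j\ge w^2\ge wM/(2rN)$.
\item If $\kappa_J>K$, give the $k_J=N/2$ pieces of $J$ one color and all other pieces a second color. By \eqref{eq:quota}, $M-q_J\le2rwK\le2q_J$. Thus $w_J\ge q_J/(2rk_J)\ge M/(3rN)$, and $w_iw_J\ge wM/(3rN)$.
\end{itemize}
In both cases no color is used more than $N/2$ times, and arcs between different colors have probability at least $\rho=1-\exp(-pwM/(6rN))$.

Let $\mu$ be the number of active hospitals. Then $N\ge r\mu$ and $\mu\le\min\{m,M/w\}$. Using $1-e^{-z}\ge\min\{1,z\}/2$ and \eqref{eq:viable}, we get
\[
\rho N\ge\frac12\min\Big\{N,\frac{pwM}{6r}\Big\}\ge\frac{r(1+\ln\mu)}{12}.
\]
Choose a cycle of pieces by Lemma~\ref{lem:colors}. By Markov's inequality, the missed pieces of an active hospital $i$ have total length more than $q_i/r$ with probability at most $5re^{-\rho N/3600}$. The sum of these probabilities over the $\mu$ active hospitals is at most $5re^{-r/43200}$, provided that $r\ge43200$.

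The edges behind the arcs join the pieces into a cycle $Z$ of nodes. Each piece of $i$ is entered in its first $w_i$ nodes and left from its last $w_i$ nodes, which loses at most $2q_i/r$ further nodes in total. The three losses add up to at most $5q_i/r$, and each piece yields at most one segment.
\end{proof}

\subsection{Reaching the Cycle}

Condition on $E_1$ and on a cycle $Z$ as in Lemma~\ref{lem:cycle}. A node is \emph{live} if an internal path, possibly of one node, leads from it to a node with an $E_2$-edge into $Z$. Otherwise it is \emph{dead}.

There may be exponentially many internal paths, so we avoid a union bound over them. For an integer $t\ge1$, let $\nu_i(t)$ be the largest number of disjoint internal paths of $t$ nodes in hospital $i$. Let $Y_i(t)$ be the largest number of disjoint internal paths of $2t$ nodes in hospital $i$ that consist of dead nodes.

\begin{lemma}\label{lem:exchange}
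$\E\,Y_i(t)\le\nu_i(t)\exp(-pt(M-q_i)/4)$.
\end{lemma}

\begin{proof}
Fix a largest family $\mathcal F$ of internal paths of $2t$ nodes in hospital $i$ whose \emph{first halves} are pairwise disjoint. The paths may otherwise overlap. Clearly $|\mathcal F|\le\nu_i(t)$.

Let $X$ count the members of $\mathcal F$ with a dead node in their first half. The second half of such a member has no $E_2$-edge into $Z$. Since $Z$ has at least $(M-q_i)/2$ nodes outside hospital $i$, we get $\E X\le\nu_i(t)\exp(-pt(M-q_i)/4)$.

Remove these $X$ members from $\mathcal F$ and add $Y_i(t)$ disjoint dead paths of $2t$ nodes. The first halves of the remaining old members are entirely live, so all first halves are still disjoint. As $\mathcal F$ was a largest family, $Y_i(t)\le X$.
\end{proof}

\begin{lemma}\label{lem:entry}
With probability at least $1-4e^{-r^3/24}$ over $E_2$, every admissible path in $G^+$ contains a live node.
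\end{lemma}

\begin{proof}
By Lemma~\ref{lem:benchmark}, admissible paths have level at least $w$ and visit only active hospitals. Sums over $i\ne J$ in this proof range over active hospitals. Fix a scale $v\ge w$, and put
\[
t=rv,\qquad x=ptM/24,\qquad \nu=\sum_{i\ne J}\nu_i(t).
\]
By \eqref{eq:viable}, $x\ge(v/w)\,r^3/24$. An admissible path of level $v$ has a segment of at least $t$ nodes outside $J$, so we may assume that $\nu\ge1$. Put $\tau=\lfloor M/\nu\rfloor+1$ and $y=\nu e^{-x}$.

\emph{There are few dead paths.} By the definition of $\kappa_i$, an active hospital has at most $\kappa_i$ disjoint internal paths of length at least $rw$. For active $i\ne J$, this gives $\nu_i(t)\le k_i$ and hence $q_i\ge t\nu_i(t)$. Therefore
\[
\nu\le K,\qquad t\nu\le M-q_J,\qquad \tau>t,\qquad M<\tau\nu\le2M .
\]
Moreover, $\nu_J(\tau)<\nu$. Otherwise we would have $\nu\le\min\{\kappa_J,K\}=k_J$, and so $q_J\ge\tau\nu>M$. Lemma~\ref{lem:exchange} and \eqref{eq:outside} now give
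\[
\E\sum_{i\ne J}Y_i(t)\le\nu e^{-ptM/12}=\nu e^{-2x},
\qquad
\E\,Y_J(\tau)\le\nu e^{-p\tau t\nu/4}\le\nu e^{-2x}.
\]
By Markov's inequality, with probability at least $1-2e^{-x}$,
\begin{equation}\label{eq:few}
\sum_{i\ne J}Y_i(t)\le y\qquad\text{and}\qquad Y_J(\tau)\le y .
\end{equation}

\emph{Few dead paths cannot form an admissible path.} Assume \eqref{eq:few}, and suppose that an admissible path $P$ of level $v$ has only dead nodes. Write $u_i=u_i(P)$ and $h_i=h_i(P)$, and recall that $u_i\ge rt\,h_i$. Cutting each segment into blocks of $2\ell$ nodes and a remainder shows that
\begin{equation}\label{eq:cut}
u_i\le2\ell\,(Y_i(\ell)+h_i)\qquad\text{for every integer $\ell\ge1$}.
\end{equation}
With $\ell=t$, this gives $u_i\le2tY_i(t)+2u_i/r$, and so $u_i\le4tY_i(t)$. Hence
\[
\sum_{i\ne J}u_i\le4ty\le4Me^{-x}\qquad\text{and}\qquad\sum_{i\ne J}h_i\le4y/r .
\]
By \eqref{eq:alternate}, $h_J\le8y/r\le y$. Now \eqref{eq:cut} with $\ell=\tau$ gives $u_J\le4\tau y\le8Me^{-x}$. In total,
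\[
pt|P|\le12\,ptMe^{-x}=288\,xe^{-x}<1,
\]
which contradicts the bound $pv|P|\ge r^2$ of Lemma~\ref{lem:benchmark}.

Summing over the scales $v=2^jw$, the failure probability is at most $\sum_{j\ge0}2e^{-2^jr^3/24}\le4e^{-r^3/24}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The events of Lemmas~\ref{lem:cycle} and~\ref{lem:entry} hold together with probability at least $1-e^{-c_0r}$ for a suitable $c_0>0$. They do not involve the adversary's cross edges. Assume that they hold, and let the adversary complete $G$. By Lemma~\ref{lem:ic}, it suffices to find a path satisfying \eqref{eq:target} when $G$ has an admissible path $P$.

Follow $P$ to its first live node. From there, follow an internal path to a node with an edge into $Z$. All nodes of this continuation are live, so it avoids the earlier part of $P$. The resulting path $Q$ has $h_i(Q)\le h_i(P)$ for all $i$. Stop $Q$ when it first meets $Z$, or extend it by the edge into $Z$ if it never does. Then continue along $Z$ until all its nodes are visited.

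The resulting path $\pi$ has $u_i(\pi)\ge u_i(Z)\ge(1-5/r)q_i$, and it visits only active hospitals. Opening the cycle splits at most one segment. For active $i$, Lemma~\ref{lem:benchmark} and $k_i\ge r$ give
\[
h_i(\pi)\le h_i(P)+h_i(Z)+1\le2k_i/r+k_i+k_i/r .
\]
Thus $\pi$ satisfies \eqref{eq:target}.
\end{proof}

\section{Alternative Modeling Assumptions}\label{sec:alt}

The proof of Lemma~\ref{lem:ic} uses only that the reported graph is a subgraph of $G$. The incentive guarantee therefore also holds if hospitals can hide edges. It holds as well if any group of hospitals hides nodes and edges jointly before one of them diverts: no hospital gains more than a factor $1+9/r$.

The mechanism of~\cite{BG} is given $s$ but not $p$. Under their hypothesis, ours needs no more than that. A lower bound on the edge probability suffices, so we may apply Corollary~\ref{cor:bg} with $(\ln s)/s^2$ in place of $p$ and with $m=\infty$.

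\section{Discussion}\label{sec:disc}

Condition \eqref{eq:threshold} has a simple reading. A segment of length $s$ needs many random edges to the chain \emph{as a whole}, not to one prescribed successor. The logarithm pays for this to hold at all hospitals simultaneously.

Several questions remain. In the oblivious model with $pL\to0$, our lower bounds do not cover the corner where $p=L^{-1-o(1)}$ and $m$ is unbounded but smaller than $L/s$. Our mechanism does not treat bounded $s$, for which \eqref{eq:threshold} would require the denser regime $pL\to\infty$. We have not optimized the exponent $1/5$ in Corollary~\ref{cor:bg}, and our constants are far too large for practical use. Finally, like the mechanisms of~\cite{BG}, ours handles a single altruist and solves NP-hard path problems.

\begin{thebibliography}{99}
\small
\bibitem{AFKP} I.~Ashlagi, F.~Fischer, I.~A. Kash, and A.~D. Procaccia. Mix and match: A strategyproof mechanism for multi-hospital kidney exchange. \emph{Games and Economic Behavior} 91, 2015.
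\bibitem{BSS} D.~Blom, B.~Smeulders, and F.~Spieksma. Rejection-proof mechanisms for multi-agent kidney exchange. \emph{Games and Economic Behavior} 143:25--50, 2024.
\bibitem{BCH} A.~Blum, I.~Caragiannis, N.~Haghtalab, A.~D. Procaccia, E.~B. Procaccia, and R.~Vaish. Opting into optimal matchings. In \emph{SODA}, 2017.
\bibitem{BG} A.~Blum and P.~G\"olz. Incentive-compatible kidney exchange in a slightly semi-random model. In \emph{EC}, 2021. arXiv:2106.11387.
\bibitem{BM} A.~Blum and Y.~Mansour. Kidney exchange and endless paths: On the optimal use of an altruistic donor. arXiv:2010.01645, 2020.
\bibitem{CN} G.~Cs\'aji and T.~Nguyen. Core-stable kidney exchange via altruistic donors. arXiv:2602.10725, 2026.
\bibitem{DS} J.~P. Dickerson and T.~Sandholm. Multi-organ exchange. \emph{Journal of Artificial Intelligence Research} 60:639--679, 2017.
\bibitem{Frieze} A.~M. Frieze. On large matchings and cycles in sparse random graphs. \emph{Discrete Mathematics} 59, 1986.
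\bibitem{Kri} M.~Krivelevich. Long paths and Hamiltonicity in random graphs. arXiv:1507.00205, 2015.
\bibitem{KLS} M.~Krivelevich, E.~Lubetzky, and B.~Sudakov. Longest cycles in sparse random digraphs. \emph{Random Structures \& Algorithms} 43, 2013. arXiv:1102.3147.
\bibitem{McD} C.~McDiarmid. Clutter percolation and random graphs. \emph{Mathematical Programming Study} 13, 1980.
\bibitem{Posa} L.~P\'osa. Hamiltonian circuits in random graphs. \emph{Discrete Mathematics} 14, 1976.
\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:colors}}

In an undirected graph, call a vertex set $X$ \emph{tight} if fewer than $2|X|$ vertices outside $X$ have a neighbor in $X$. A \emph{booster} is a non-edge whose addition makes the graph Hamiltonian or lengthens its longest path. We use the following consequence of P\'osa's lemma~\cite{Posa}, proved in~\cite[Section~2.3]{Kri}: \emph{for an integer $k\ge1$, a connected non-Hamiltonian graph with no tight set of size at most $k$ has at least $(k+1)^2/2$ boosters.}

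Let $G(N,\rho)$ and $D(N,\rho)$ be the binomial random graph and digraph.

\begin{lemma}\label{lem:long}
If $d=\rho N$ exceeds a large absolute constant, a uniformly random longest cycle of $D(N,\rho)$ (empty if there is none) misses any given vertex with probability at most $e^{-d/600}$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to bound the expected fraction of missed vertices.

We first reduce to $G(N,\rho)$ by McDiarmid's coupling~\cite{McD}. View each undirected edge as two opposite arcs that share one coin. Then, one pair of vertices at a time, give the two arcs independent coins. Fix $\ell\ge3$ and all other arcs, and suppose that the existence of a cycle of length at least $\ell$ depends on the current pair. Such a cycle uses only one of the two arcs, so its probability changes from $\rho$ to at least $\rho$. Hence the longest cycle of $D(N,\rho)$ stochastically dominates that of $G(N,\rho)$.

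Let $H\sim G(N,\rho/2)$ and $\delta=e^{-d/50}$. For an integer $x$ with $\delta N<x\le N/4$, the probability that $H$ has a tight set of size $x$ is at most
\[
\binom Nx\binom N{2x}(1-\rho/2)^{x(N-3x)}\le\big((e/\delta)^3e^{-d/8}\big)^x\le e^{-dx/20}.
\]
The probability that some two disjoint sets of size at least $N/8$ have no edge between them is at most $3^Ne^{-dN/128}\le e^{-d/20}$. So, with probability at least $1-3e^{-d/20}$, none of these events occurs. Fix such an $H$.

Let $X$ be a largest tight set of size at most $N/4$, or the empty set if there is none. Then $|X|\le\delta N\le N/8$. If $H-X$ had a tight set $Y$ of size at most $N/8$, then $X\cup Y$ would be a larger tight set of size at most $N/4$ in $H$. So there is no such $Y$. In particular, all components of $H-X$ have more than $N/8$ vertices, and therefore $H-X$ is connected. Both properties persist when edges are added. Thus every non-Hamiltonian supergraph of $H-X$ on the same vertices has at least $N^2/128$ boosters.

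Now add $2N$ independent copies of $G(N,\rho/(4N))$, one per round. The union with $H$ has edge probability at most $\rho$. A round \emph{fails} if the current graph outside $X$ is not Hamiltonian and the round adds none of its boosters. Each round fails with probability at most $e^{-d/512}$. If the final graph outside $X$ is not Hamiltonian, then at least $N$ rounds failed. By Markov's inequality, this has probability at most $2e^{-d/512}$. The expected fraction of missed vertices is therefore at most $e^{-d/50}+3e^{-d/20}+2e^{-d/512}\le e^{-d/600}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:colors}]
By deleting arcs at random, we may assume that all arc probabilities equal $\rho$. Put $\delta=e^{-\rho N/3600}$. While there are at least four color classes, merge the two smallest. This yields classes $A,B,C$ with $N/2\ge|A|\ge|B|\ge|C|\ge0$. In particular, $|A|\ge N/3$ and $|B|\ge N/4$.

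We first observe that Lemma~\ref{lem:long} also provides matchings. Let $S$ and $T$ be disjoint sets with $|S|\le|T|$ and $|T|\ge N/6$, and let the arcs from $S$ to $T$ be present independently with probability $\rho$. Pad $S$ to size $|T|$ with dummy vertices and simulated arcs. Identifying both sets with $\{1,\dots,|T|\}$ and ignoring loops gives a copy of $D(|T|,\rho)$. The arcs of a random longest cycle then form a matching from $S$ to $T$. It misses any given vertex of $S$ with probability at most $\delta$. If $|S|=|T|$, the same holds for the vertices of $T$.

We build the cycle in three steps, which examine disjoint sets of arcs.
\begin{enumerate}
\item Choose $C_0\subseteq C$ of size $|B|+|C|-|A|$, a number between $0$ and $|C|$. Match $C_0$ to $B$ and discard the unmatched vertices of $C_0$. A \emph{unit} is a matching arc, an unmatched vertex of $B$, or a vertex of $C\setminus C_0$. There are exactly $|B|+|C|-|C_0|=|A|$ units.
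\item Match $A$ to the first vertices of the units. Each matching arc gives a \emph{strand}, a path that starts in $A$ and ends in $B\cup C$. By Markov's inequality, there are at least $|A|/2\ge N/6$ strands with probability at least $1-2\delta$. If there are fewer, return the empty cycle.
\item The arcs from last vertices to first vertices of strands have not been examined. They define a binomial random digraph on the strands. Take a random longest cycle in it and expand its strands.
\end{enumerate}
A given vertex is lost with probability at most $\delta$ in the first step, $3\delta$ in the second, and $\delta$ in the third.
\end{proof}

\end{document}
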